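\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{{\varepsilon}}
\newcommand{\GG}{{\Gamma}}
\newcommand{\dD}{{\Delta}}
\newcommand{\la}{{\lambda}}
\newcommand{\ph}{{\varphi}}
\newcommand{\proofend}{$\Box$\bigskip}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\def\proof{\paragraph{Proof.}}

\begin{document}

\title{A global normal form for the B\"acklund transformations of centro-affine curves}
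\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Closed centro-affine curves and their spectra}

Our starting point is a theorem of S. Tabachnikov \cite{Tab}: the B\"acklund transformations $T_c$ of closed centro-affine curves preserve two pre-symplectic forms, $\omega$ and $\Omega$. We strengthen invariance to a global normal form (Theorem \ref{main}). There is a single chart, covering the whole space of curves, in which $\Omega$ has constant coefficients, $\omega$ is in action-angle form, and every $T_c$ is a rotation. The angles of rotation are harmonic measures of parts of the spectrum of the curve. Conversely, every diffeomorphism that preserves both forms acts on the moduli space by rotations in the same chart (Theorem \ref{converse}).

The construction answers two other questions. It proves the conjecture of Alekseev, Chekeres, and Youmans \cite{ACY} on global Darboux charts for Virasoro coadjoint orbits (Theorem \ref{darboux}). It also determines all rotation numbers of the star-shaped self-B\"acklund curves studied by Bialy, Bor, and Tabachnikov \cite{BBT}, the centro-affine counterparts of Ulam's floating bodies (Theorem \ref{self}).

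We keep the setting of \cite{Tab}. The space $\widetilde\CC$ consists of the smooth curves $\GG:\R\to\R^2$ with $[\GG,\GG']=1$ and $\GG(t+\pi)=-\GG(t)$ that make half a turn about the origin on $[0,\pi]$; the brackets denote the determinant. One has $\GG''=p\GG$ with a $\pi$-periodic potential $p$, and $\CC=\widetilde\CC/\SL(2,\R)$ is the space of these potentials. The curves with $p=-1$ are the conics. Integrals in $t$ are taken over $[0,\pi]$, and $\nabla$ is the $L^2$-gradient with respect to $p$.

The tangent vectors to $\widetilde\CC$ are $U_f=-\frac12 f'\GG+f\GG'$ with $f$ periodic. The corresponding variation of $p$ is
$$
Kf=-\tfrac12 f'''+2pf'+p'f.
$$
The forms of Pinkall \cite{Pin} and of Fujioka and Kurose \cite{FK} are
$$
\omega(U_f,U_g)=\int [U_f,U_g]\,dt=\int fg'\,dt,\qquad \Omega(U_f,U_g)=\int f\,Kg\,dt.
$$
In particular, $\Omega(U_{\nabla H},\cdot)=dH$ for a function $H$ of $p$. The kernel of $\Omega$ is tangent to the $\SL(2,\R)$-orbits.

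We shall also meet non-closed curves with a periodic potential. They have a monodromy $M\in\SL(2,\R)$, defined by $\GG(t+\pi)=M\GG(t)$. If $M=\pm\Id$, variation of constants gives
\begin{equation}\label{mon}
\delta M=\pm\int \delta p\ \GG\,[\GG,\cdot\,]\,dt .
\end{equation}

\paragraph{The spectrum.}
We recall some standard facts about the operator $-d^2/dt^2+p$ on the line, where $p\in L^2(\R/\pi\Z)$ is real with mean value $m$; see \cite{MW,MO,PT}. Let $D(\la)$ be half the trace of the monodromy of the equation $-u''+pu=\la u$. The spectrum $E=\{\la\in\R:|D|\le1\}$ is the union of the bands
$$
E_1=[\la_0,\la_1^-],\qquad E_n=[\la_{n-1}^+,\la_n^-],\qquad \la_n^\pm=n^2+m+o(1).
$$
The $n$th gap $[\la_n^-,\la_n^+]$ is called closed if it is a point, and open otherwise. The monodromy is $\pm\Id$ exactly at the closed gaps. Thus $\CC$ consists of the smooth potentials with $\la_1^-=\la_1^+=0$.

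The quasi-momentum $k(\zeta)$, defined by $\cos\pi k=D$, maps the upper half-plane $\HH$ holomorphically into the first quadrant. It is continuous up to the real axis, and $k(\zeta)-\sqrt\zeta\to0$ at infinity. It maps $E_n$ onto $[n-1,n]$ and extends across the interior of $E$, with $k'>0$ there. Put $v=\im k$. Then $k=n+iv$ on the $n$th gap. On $(-\infty,\la_0)$ one has $k=iv$, $v'<0$, and
\begin{equation}\label{vas}
v(\la)=\sqrt{-\la}+\frac{m+o(1)}{2\sqrt{-\la}},\qquad \la\to-\infty .
\end{equation}

Let $Y_\zeta(t)=u(t+\pi)$, where $u$ is the solution with $u(t)=0$, $u'(t)=1$. For fixed $t$, this is an entire function of $\zeta$ with simple zeros, and $Y_\zeta=2\nabla D(\zeta)$. Uniformly on bounded sets of complex $L^2$-potentials,
\begin{equation}\label{est}
D=\cos\pi\sqrt\zeta+O\Big(\frac{e^{\pi|\im\sqrt\zeta|}}{|\zeta|^{1/2}}\Big),\qquad
Y_\zeta=\frac{\sin\pi\sqrt\zeta}{\sqrt\zeta}+O\Big(\frac{e^{\pi|\im\sqrt\zeta|}}{|\zeta|}\Big).
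\end{equation}
If $\psi_\pm$ are the Floquet solutions that decay at $\pm\infty$, the diagonal of the resolvent kernel is
$$
G_\zeta=\frac{\psi_+\psi_-}{\psi_+\psi_-'-\psi_+'\psi_-}=\frac{iY_\zeta}{2\sin\pi k(\zeta)}=-i\pi\nabla k(\zeta).
$$
It has positive imaginary part in $\HH$ and is real on $\R\setminus E$. It extends from $\HH$ across the interior of $E$, where it is purely imaginary, and it has at most inverse square root singularities at the endpoints. Being a product of two solutions, it satisfies $KG_\zeta=2\zeta G_\zeta'$. Hence on $\widetilde\CC$ one has
\begin{equation}\label{lenard}
\Omega(U_{G_\la},\cdot)=\pi\,d\big(v(\la)\big)=2\la\,\omega(U_{G_\la},\cdot),\qquad \la\in\R\setminus E .
\end{equation}

\paragraph{The transformations $T_c$.}
Let $c>0$ and $\la=-1/c^2$. Curves $\GG,\dD\in\widetilde\CC$ are $c$-related if $[\GG,\dD]=c$. By \cite{Tab}, this means that
\begin{equation}\label{ric}
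\dD=a\GG+c\GG',\qquad ca'=a^2-1-c^2p
\end{equation}
with $a$ periodic, and then the potential of $\dD$ is $p+2a'/c$. Periodic solutions of (\ref{ric}) exist exactly when $\la\le\la_0$, and they are $a=-c\psi_\pm'/\psi_\pm$, see \cite{BBT}; at $\la=\la_0$ both $\psi_\pm$ become the periodic ground state. We write $T_c\GG$ for the curve given by $\psi_+$. The curve given by $\psi_-$ is $-T_c^{-1}\GG$.

\begin{lemma}\label{deriv}
One has $\la_0\ge-1$ on $\widetilde\CC$, so $T_c$ is defined everywhere for $c\le1$. The curve $\dD=T_c\GG$ has the same spectrum as $\GG$, it tends to $\GG$ in $C^2$ as $c\to0$, and
$$
\frac{\partial\dD}{\partial\la}=-\frac1\la\,U_{G_\la}(\dD)\qquad\mbox{for }\la<\la_0 .
$$
\end{lemma}

\proof
The function $k^2$ maps $\HH$ to $\HH$, is real on $E_1$, and is asymptotic to $\zeta$. By the Nevanlinna representation, $(k^2)'\ge1$ inside $E_1=[\la_0,0]$. Since $k^2$ increases by $1$ on this interval, $\la_0\ge-1$.

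For each value of the spectral parameter other than $\la$, the map $u\mapsto au+cu'$ is an isomorphism between the solution spaces of the two Hill equations. It commutes with the shift by $\pi$, so the two functions $D$ agree.

The mean of $a$ is $cv(\la)>0$. For small $c$, equation (\ref{ric}) gives $a'<0$ at every zero of $a$, so the periodic function $a$ is positive. At its extrema $a^2=1+c^2p$, and at the extrema of $a'$ one has $2aa'=c^2p'$. Thus $a-1$ and $a'$ are $O(c^2)$. It follows that $\dD$, $\dD'=(a'+cp)\GG+a\GG'$, and $p+2a'/c$ tend uniformly to $\GG$, $\GG'$, and $p$.

Write $\partial\dD/\partial c=U_g$. Differentiating $[\GG,\dD]=c$ gives $ag-\frac c2g'=1$, which has only one periodic solution because the mean of $a$ is not zero. The Floquet solution of $\dD$ that decays at $-\infty$ is $1/\psi_+$, with logarithmic derivative $a/c$. Therefore the function $G_\la$ of $\dD$ satisfies $G_\la'=2aG_\la/c-1$, and $g=2G_\la/c$. It remains to use $d\la/dc=2/c^3$.
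\proofend

\section{Harmonic measures and global Darboux coordinates}

The space $\CC$ belongs to a family of coadjoint orbits of the Virasoro group, and in this section we treat the whole family. For $\nu>0$, let $\OO_\nu$ be the orbit of the constant potential $-\nu^2$. Orbits are classified by the conjugacy class of the monodromy in the universal cover of $\SL(2,\R)$, see \cite{KW}. So $\OO_\nu$ consists of the smooth potentials for which $0$ is an interior point of $E$ and $k(0)=\nu$. Its tangent space is the image of $K$, and its Kirillov-Kostant-Souriau form is, up to a constant factor, $\Omega(Kf,Kg)=\int fKg\,dt$. In particular, $\CC=\OO_1$.

Alekseev, Chekeres, and Youmans found global Darboux charts, equivariant under the shifts of $t$, on the orbits of non-negative constant potentials. They conjectured that such charts exist on all $\OO_\nu$ \cite[Section 4]{ACY}, the central case being the Teichm\"uller orbit $\OO_1$.

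Consider the integrals over the gaps
$$
I_n=2\int_{\la_n^-}^{\la_n^+}v\,d\la,\qquad J_n=\int_{\la_n^-}^{\la_n^+}v\,\frac{d\la}{\la},\qquad N_n=\frac12\int_{\la_n^-}^{\la_n^+}v\,\frac{d\la}{\la^2};
$$
the last two are defined when the gap does not contain $0$. The $I_n$ are the usual KdV actions. Action-angle variables for the second Poisson bracket of KdV were studied by Kappeler and Makarov \cite{KMa}, who showed that the same angles serve both brackets. What we need is a chart that is regular at the closed gaps and whose image is an entire linear space.

We rely on the following theorem of Kappeler and P\"oschel, rescaled to period $\pi$. See \cite{KP} or the summary in \cite{KMol}; the statement on reflection is in \cite[Addendum to Theorem 1.1]{KMo}. Let $H_0^s$ be the Sobolev space of real potentials with zero mean, and let $\ell_s$ be the space of complex sequences with $\sum_{n\ge1} n^{2s+1}|z_n|^2<\infty$.

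\begin{proposition}[\cite{KP}]\label{birk}
There is a map $q\mapsto z=(z_n)$ that is a real analytic diffeomorphism $H_0^s\to\ell_s$ for every integer $s\ge0$, with
$$
|z_n|^2=2I_n,\qquad \sum n|z_n|^2=\frac12\int q^2\,dt.
$$
Two potentials are isospectral if and only if they have the same $|z_n|$ for all $n$. The time-$\theta$ flow of $\dot q=(\nabla I_n)'$ multiplies $z_n$ by $e^{i\theta}$ and fixes the other coordinates. The shift $q(t)\mapsto q(t+\alpha)$ acts by $z_n\mapsto e^{2in\alpha}z_n$, and the reflection $q(t)\mapsto q(-t)$ acts by $z_n\mapsto\bar z_n$.
\end{proposition}

We use $(m,z)$ as coordinates on the space of all potentials $p=m+q$, and put $\theta_n=\arg z_n$. Define
$$
\xi_n=\frac{2n^2|J_n|}{I_n},\qquad f_n=\nabla J_n=\frac1\pi\int_{\la_n^-}^{\la_n^+}G_\la\frac{d\la}{\la}.
$$
Thus $\xi_n$ is a weighted average of $n^2/|\la|$ over the gap. If the gap is closed, then $\xi_n=n^2/|\la_n^\pm|$, and $f_n=0$ because $J_n$ has an extremum. The identity $KG_\la=2\la G_\la'$ yields
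\begin{equation}\label{rot}
Kf_n=(\nabla I_n)'=\partial p/\partial\theta_n .
\end{equation}

\begin{lemma}\label{xi}
Let $p$ be a real $L^2$-potential, and let $n$ range over its gaps that do not contain $0$. The functions $J_n$, $N_n$, $\xi_n$, and $4n^4N_n/I_n$ are holomorphic in a complex neighborhood of $p$ independent of $n$, and the last two equal $1+O(1/n)$ uniformly there. At $p$ one has $\sup_t|f_n|=O(n^{-3})$.
\end{lemma}

\proof
On the $n$th gap $v=\sqrt{D^2-1}\,\Phi((-1)^nD)$, where the function $\Phi(x)=\operatorname{arccosh}x/(\pi\sqrt{x^2-1})$ is holomorphic off $(-\infty,-1]$. Let $W_n$ be a small convex complex neighborhood of the gap. For complex potentials near $p$, the function $D^2-1$ has two zeros $\la_n^\pm$ in $W_n$, whose symmetric functions are holomorphic. Dividing them out gives
$$
v=\sqrt{(\la_n^+-\la)(\la-\la_n^-)}\ B_n(\la),
$$
where $B_n$ is holomorphic in $\la$ and in the potential, and is positive on the gap of $p$. Set $\la(s)=\frac12(\la_n^++\la_n^-)+\frac s2(\la_n^+-\la_n^-)$. Then
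$$
\int_{\la_n^-}^{\la_n^+} v\,\frac{d\la}{\la^j}=\frac{(\la_n^+-\la_n^-)^2}{4}\int_{-1}^1\sqrt{1-s^2}\ \frac{B_n(\la(s))}{\la(s)^j}\,ds .
$$
The last integral is symmetric in $\la_n^\pm$, hence holomorphic, and it does not vanish at $p$. This settles any finite set of indices $n$.

For large $n$, take $W_n=\{n^2+nx:|x|<1/2\}$. By (\ref{est}), $(-1)^nD\to\cos(\pi x/2)$ uniformly for $|x|\le1$ and for potentials in a bounded set. Hence $\la_n^\pm=n^2+o(n)$ and $nB_n\to1/2$ uniformly on $W_n$. Since $n^2/\la=1+O(1/n)$ on $W_n$, the uniform estimates follow.

Finally, on the $n$th gap of $p$ one has $Y_\la=O(n^{-2})$ by (\ref{est}), and $|\sin\pi k|\ge\pi v$. So the integral of $|G_\la|$ over the gap is $O(1/n)$, and $f_n=O(n^{-3})$.
\proofend

Suppose now that $0$ is an interior point of $E$ and $k(0)=\nu$. We treat this point as one more gap, with index $\nu$, by putting $f_\nu=\im G_0$. For $n\in\{1,2,\ldots\}\cup\{\nu\}$, define
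$$
\ph_n(\zeta)=\pi\cdot\big(\mbox{harmonic measure of }\{x\in E:k(x)\le n\}\mbox{ in }\C\setminus E\mbox{ at }\zeta\big).
$$
For an integer $n$, this set is the union of the first $n$ bands, up to a point. All boundary points of $\C\setminus E$ are regular for the Dirichlet problem. This includes $\infty$, by Wiener's criterion, because the gaps have bounded length. Thus $\ph_n\to0$ at infinity, $\ph_n(\la_0)=\pi$, and
\begin{equation}\label{order}
0<\ph_1(\la)<\ph_2(\la)<\ldots<\pi\qquad\mbox{for }\la<\la_0 .
\end{equation}

The next lemma supplies both the non-degeneracy of our chart and the rotation angles of $T_c$.

\begin{lemma}\label{key}
For such an $L^2$-potential and $\la<\la_0$, one has
$$
-\int_{-\infty}^\la G_\mu\frac{d\mu}{\mu}=\sum_n\ph_n(\la)f_n,\qquad 1=\sum_n 2nf_n,
$$
where $n$ ranges over $\{1,2,\ldots\}\cup\{\nu\}$.
\end{lemma}

\proof
Fix $t$. Define
$$
u(\zeta)=-\re\int_{-\infty}^\zeta G_\mu(t)\frac{d\mu}{\mu},\qquad \zeta\in\HH,
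$$
and set $u(\bar\zeta)=u(\zeta)$. The integrand is real on $\R\setminus E$, so $u$ is harmonic in $\C\setminus E$. It is imaginary on $E$, so $u$ is constant on each component of $E\setminus\{0\}$. The function $u$ is locally bounded in $\C$ and continuous away from $0$. When we cross the $n$th gap from left to right, $u$ decreases by $\pi f_n$. The residue of the integrand at $0$ is $if_\nu$, so when we cross $0$ it decreases by $\pi f_\nu$.

On the semicircles $|\zeta|=(j+\frac12)^2$, estimates (\ref{est}) give $G_\zeta=(i+o(1))/(2\sqrt\zeta)$, and hence $u=O(1/j)$. Therefore the value of $u$ at $x\in E\setminus\{0\}$ is the sum of $\pi f_n$ over the gaps to the right of $x$. So the locally bounded harmonic function $u-\sum\ph_nf_n$ vanishes on $E\setminus\{0\}$. It tends to $0$ on our circles, because $\sum|f_n|<\infty$. By the maximum principle it is zero.

For the second identity, integrate $kG_\zeta\,d\zeta/\zeta$ from $-(j+\frac12)^2$ to $(j+\frac12)^2$ and take the real part. Along the semicircle we get $\pi/2+o(1)$. Along the real axis, indented at $0$, only the gaps and the pole contribute, and they contribute $\pi nf_n$ each.
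\proofend

\begin{theorem}\label{darboux}
For every $\nu>0$, the functions
$$
w_n=x_n+iy_n=\frac{z_n}{n}\sqrt{\frac{\xi_n}{2}},\qquad n\in\{1,2,\ldots\}\setminus\{\nu\},
$$
define a diffeomorphism of $\OO_\nu$ onto the space of all rapidly decreasing sequences. One has $|w_n|^2=2|J_n|$ and
$$
\Omega=\sum_n d\theta_n\wedge dJ_n=\sum_n\operatorname{sign}(n-\nu)\,dy_n\wedge dx_n .
$$
The shift of $t$ by $\alpha$ acts by $w_n\mapsto e^{2in\alpha}w_n$. Thus the conjecture of \cite{ACY} holds.
\end{theorem}

\proof
If $\nu$ is an integer, we set $z_\nu=0$ and omit this coordinate from $\ell_s$. For $z\in\ell_0$, with zero-mean potential $q$, let $\tau$ be the point of the spectrum of $q$ where $k=\nu$. It is either a simple root of $D=\cos\pi\nu$ or the number $(\la_\nu^++\la_\nu^-)/2$, so it is analytic in $z$. The map $z\mapsto p=q-\tau$ identifies $\bigcap_s\ell_s$ with $\OO_\nu$. We first prove that
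$$
\Psi:\ell_0\to\ell_0,\qquad \Psi(z)_n=\sqrt{\xi_n(p)}\,z_n,
$$
is an analytic diffeomorphism.

{\it $\Psi$ is a local diffeomorphism.} By Lemma \ref{xi}, $\Psi-\Id$ is an analytic map to $\ell_1$, which is compactly embedded in $\ell_0$. So $d\Psi$ is Fredholm of index zero, and it suffices to show that it is injective.

Let $d\Psi(\dot z)=0$. Then $\int f_n\dot p\,dt=\dot J_n=0$ for $n\ne\nu$. Also $\int f_\nu\dot p\,dt=0$. Indeed, for non-integer $\nu$ the function $f_\nu$ is a multiple of $\nabla k(0)$, and $k(0)$ is constant. For integer $\nu$ it is a linear combination of products of solutions of $u''=pu$, the monodromy is constant, and (\ref{mon}) applies. By Lemma \ref{key}, $\int G_\la\dot p\,dt=0$ for all $\la<\la_0$. Hence the entire function $\dot D$ vanishes, and all $\dot I_n=0$. If $z_n\ne0$, this gives $\dot\xi_n=0$. So $z_n\dot\xi_n=0$ for every $n$, and therefore $\dot z=0$.

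{\it $\Psi$ is proper.} For $2\pi$-periodic functions $u$, with $L^2$-norms,
$$
\Big|\int_0^{2\pi}qu^2dt\Big|\le C\|q\|\,\|u\|^{3/2}(\|u\|+\|u'\|)^{1/2}\le\|u'\|^2+L\|u\|^2,
$$
where $L=C'(1+\|q\|^{4/3})$. By the min-max principle, $\la_0(q)\ge-L$ and $\la_n^+(q)\le2n^2+L$. These inequalities also bound $\tau$, and so $|\la|\le C_\nu n^2(1+\|q\|^{4/3})$ on the $n$th gap of $p$. This means that
\begin{equation}\label{apriori}
|z_n|^2\le C_\nu(1+\|q\|^{4/3})\,|\Psi(z)_n|^2 .
\end{equation}
Multiply by $n$ and sum. The left side becomes $\frac12\|q\|^2$ and, since $4/3<2$, the norm $\|q\|$ is bounded in terms of $\|\Psi(z)\|$. Now (\ref{apriori}) shows that the preimage of a compact set is bounded and has uniformly small tails. Being closed, it is compact.

A proper local homeomorphism of Banach spaces is a covering, hence a homeomorphism. Both $\Psi$ and $\Psi^{-1}$ multiply their argument by a bounded sequence that depends analytically on a point of $\ell_0$. So they are analytic on every $\ell_s$, and the first assertion follows. The $\xi_n$ depend only on the spectrum, so rotations, shifts, and the reflection act on $w$ as they act on $z$.

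It remains to show that $\eta=\Omega-\sum d\theta_n\wedge dJ_n$ vanishes. By (\ref{rot}), $\Omega(\partial_{\theta_n},\cdot)=dJ_n$, so each $\partial_{\theta_n}$ lies in the kernel of the closed form $\eta$. Restrict $\eta$ to the finite-dimensional submanifold where $w_n\neq0$ exactly for $n\le j$. There it contains no $d\theta_n$, and its coefficients do not depend on the angles. So it is determined by its restriction to the set of real $w$. The reflection fixes this set pointwise and changes the sign of $\eta$, so this restriction is zero. Since $j$ is arbitrary, $\eta=0$ by continuity.
\proofend

\section{A simultaneous normal form of $\omega$, $\Omega$, and the transformations $T_c$}

From now on $\nu=1$. Theorem \ref{darboux} identifies $\CC$ with the space $\sS$ of rapidly decreasing sequences $(w_2,w_3,\ldots)$. The form $\omega$ does not descend to $\CC$, so we have to lift this chart to $\widetilde\CC$. Let $R(\alpha)$ denote the rotation of the plane through the angle $\alpha$.

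\begin{lemma}\label{section}
The projection $\widetilde\CC\to\CC$ has a smooth section $\sigma$ with the following properties.
\begin{enumerate}
\item[(a)] $\int\sigma\sigma^Tdt=r\Id$ for a function $r$ on $\CC$.
\item[(b)] If $p$ is even, then $\operatorname{diag}(1,-1)\,\sigma(-t)=\pm\sigma(t)$.
\item[(c)] Write $\GG=A\sigma(w)$ with $A\in\SL(2,\R)$. Then $U_{f_n}=\partial_{\theta_n}$ for $n\ge2$, and the time-$\theta$ flow of $U_{f_1}$ is $(A,w)\mapsto(AR(\theta/2),w)$.
\end{enumerate}
\end{lemma}

\proof
For a periodic function $g$, put $Q_\GG(g)=\int g\,\GG\GG^Tdt$. The entries of $\GG\GG^T$ span the kernel of the skew-adjoint elliptic operator $K$. So the kernel of $Q_\GG$ is the image of $K$, that is, $T_p\CC$.

On the space of all potentials, consider the coordinate fields $1=\partial/\partial m$ and $e=\partial/\partial(\re z_1)$. The matrix $Q_\GG(1)$ is positive definite. The matrix $Q_\GG(e)$ is not a multiple of it, because $dz_1$ vanishes on $T_p\CC$ and on $1$, but not on $e$. Since $Q_{A\GG}=AQ_\GG A^T$, each $\SL(2,\R)$-orbit contains a curve $\sigma$, unique up to sign, for which $Q_\sigma(1)$ is scalar and $Q_\sigma(e)$ is diagonal with the larger entry first. As $\CC$ is contractible, the sign can be chosen continuously. This gives a smooth section with property (a); the same construction works for $L^2$-potentials. If $p$ is even, then so is $e$, and uniqueness gives (b).

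For $n\ge2$, the field $U_{f_n}$ is defined on all curves whose potential is periodic with $\la_2^->0$, closed or not. By (\ref{rot}), its flow covers the rotation of $z_n$; it is obtained from this rotation by solving a linear differential equation for the frame $(\GG(0),\GG'(0))$. The flow preserves the monodromy, because $f_n$ is periodic, and the rotation preserves the fields $1$ and $e$. Therefore, on closed curves, the flow preserves the derivatives of the monodromy along $1$ and $e$. By (\ref{mon}), it preserves $Q(1)$ and $Q(e)$. So $U_{f_n}$ is tangent to $\sigma(\CC)$. Being $\SL(2,\R)$-invariant, it equals $\partial_{\theta_n}$.

By (\ref{mon}) and (a), the derivative of the monodromy of $\sigma$ with respect to the spectral parameter at $0$ is $\pm rR(\pi/2)$. Hence the Floquet solutions tend to multiples of $\sigma_1\pm i\sigma_2$ as $\zeta\to0$, and $f_1=\im G_0=|\sigma|^2/2$. Finally, at the curve $\sigma$,
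$$
U_{|\sigma|^2}=-\langle\sigma,\sigma'\rangle\sigma+|\sigma|^2\sigma'=[\sigma,\sigma']\,R(\pi/2)\sigma=R(\pi/2)\sigma ,
$$
which proves (c).
\proofend

We write $\partial_{\theta_1}$ for $U_{f_1}$. Let $\vartheta=X_{21}-X_{12}$, where $X=A^{-1}dA$; this is a left-invariant 1-form on $\SL(2,\R)$. We can now state the main result.

\begin{theorem}\label{main}
The map $(A,w)\mapsto A\sigma(w)$ is a diffeomorphism $\SL(2,\R)\times\sS\to\widetilde\CC$. In this chart the spectrum, and with it all $N_n$ and $\ph_n$, depends only on $|w_2|,|w_3|,\ldots$, and the following holds.
\begin{enumerate}
\item[(i)] The two forms are
$$
\Omega=\sum_{n\ge2}dy_n\wedge dx_n,\qquad
\omega=d\Big(\frac\pi4\,\vartheta+\sum_{n\ge2}N_n\,(n\vartheta-d\theta_n)\Big).
$$
\item[(ii)] The shift $\GG(t)\mapsto\GG(t+\alpha)$ is the map $(A,w_n)\mapsto(AR(\alpha),e^{2in\alpha}w_n)$.
\item[(iii)] Wherever $T_c$ is defined, that is, for $\la=-1/c^2\le\la_0$, it is the map
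$$
(A,w_n)\mapsto\big(AR(\ph_1(\la)/2),\ e^{i\ph_n(\la)}w_n\big).
$$
\item[(iv)] On the open set $\{\la_0>\la\}$, which is all of $\widetilde\CC$ if $c<1$, the map $T_c$ is the time-one map of the field $Z=\sum_{n\ge1}\ph_n(\la)\partial_{\theta_n}$. This field is Hamiltonian for both forms:
$$
\Omega(Z,\cdot)=dS_1,\quad \omega(Z,\cdot)=\tfrac12\,dS_2,\quad
S_j=-\pi\int_{-\infty}^\la\big(v(\mu)-\sqrt{-\mu}\big)\frac{d\mu}{\mu^j}.
$$
\end{enumerate}
\end{theorem}

\proof
The opening assertions and the formula for $\Omega$ follow from Proposition \ref{birk}, Theorem \ref{darboux}, and Lemma \ref{section}.

One has $\omega=d\beta$ for the $\SL(2,\R)$-invariant form
$$
\beta(U_f)=\frac12\int[\GG,U_f]\,dt=\frac12\int f\,dt.
$$
By Lemma \ref{section}(a), $\beta=\frac r2\vartheta+\sigma^*\beta$. Adding a constant to $p$ translates the spectrum, so for $n\ge2$ we get $\int f_n\,dt=\partial J_n/\partial m=-2N_n$. Thus $\beta(\partial_{\theta_n})=-N_n$. By (\ref{lenard}), $\omega(\partial_{\theta_n},\cdot)=dN_n$, and Cartan's formula shows that $\partial_{\theta_n}$ preserves $\beta$.

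The form $\sigma^*\beta+\sum N_nd\theta_n$ is smooth by Lemma \ref{xi}. We have shown that it contains no $d\theta_n$ and is invariant under the rotations. It vanishes on the set of real $w$ by Lemma \ref{section}(b), since the maps $\GG(t)\mapsto\pm\operatorname{diag}(1,-1)\GG(-t)$ change the sign of $\beta$. As in the proof of Theorem \ref{darboux}, it is zero. Hence $\beta=\frac r2\vartheta-\sum N_nd\theta_n$. Integrating the second identity of Lemma \ref{key} in $t$, and using $\int f_1\,dt=r$, we obtain $r=\frac\pi2+2\sum_{n\ge2}nN_n$. This proves (i).

Next, both series of Lemma \ref{key} converge in $C^\infty$. Indeed, by (\ref{rot}), every Sobolev norm of $Kf_n$ decreases rapidly with $n$. The operator $K$ is elliptic and $\sup|f_n|=O(n^{-3})$, so every Sobolev norm of $f_n$ is $O(n^{-3})$. The $\ph_n$ are uniformly bounded harmonic functions, so the first series may be differentiated in $\la$ term by term. By Lemma \ref{section}(c),
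$$
\GG'=U_1=\sum_{n\ge1}2n\,\partial_{\theta_n},\qquad -\frac1\la\,U_{G_\la}=\sum_{n\ge1}\ph_n'(\la)\,\partial_{\theta_n}.
$$
The first formula gives (ii).

By the second formula and Lemma \ref{deriv}, the path $\la\mapsto T_c\GG$ has velocity $\sum\ph_n'(\la)\partial_{\theta_n}$. The spectrum does not change along the path, so the functions $\ph_n$ are those of $\GG$. As $\la\to-\infty$, each $\ph_n(\la)$ tends to $0$, and the coordinates of $T_c\GG$ tend to those of $\GG$, because they are continuous in the $C^2$-topology. Integration gives (iii) for $\la<\la_0$, and the case $\la=\la_0$ follows by continuity.

The coefficients of $Z$ are constant along its trajectories, so its time-one map is $T_c$. By Lemma \ref{key}, $Z=-\int_{-\infty}^\la U_{G_\mu}\,d\mu/\mu$, and (iv) follows from (\ref{lenard}) and (\ref{vas}).
\proofend

The invariance of $\omega$ and $\Omega$, proved in \cite{Tab}, is a consequence of (iv). That paper also shows that the KdV Hamiltonians and the entries of the inertia matrix $\int\GG\GG^Tdt$ are integrals of $T_c$. The normal form shows that the spectrum and the inertia matrix are a complete set of integrals.

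\begin{corollary}\label{dyn}
Every common level set of the spectrum and the inertia matrix is a compact torus, of finite or infinite dimension, on which the maps $T_c$ act by translations. On a given torus, the orbits of $T_c$ are dense for all but countably many admissible $c$. If $\la<\la_0$ and $T_c^N\GG$ is $\SL(2,\R)$-equivalent to $\GG$ for some $N\ge1$, then $\GG$ has fewer than $N/2$ open gaps.
\end{corollary}

\proof
The spectrum determines $r$ and all $|w_n|$. The inertia matrix $rAA^T$ then determines $A$ up to a rotation on the right. This gives the first statement.

A non-trivial finite linear combination of the $\ph_n$ has non-constant boundary values on $E$. It is harmonic and invariant under conjugation, so its restriction to $(-\infty,\la_0)$ is a non-constant analytic function. Hence $\pi,\ph_1(\la),\ph_2(\la),\ldots$ are rationally independent for all but countably many $\la$, and Kronecker's theorem applies.

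In the last statement, $\ph_n(\la)\in\frac{2\pi}{N}\Z$ for every open gap, and (\ref{order}) gives the bound.
\proofend

\paragraph{A converse.}
The invariance of the two forms alone forces a map to be a rotation of the moduli space.

\begin{theorem}\label{converse}
Let $F$ be a diffeomorphism of $\widetilde\CC$ that preserves $\omega$ and $\Omega$. Then $F$ preserves the spectrum and commutes with all $T_c$. It descends to a map of $\CC$ that rotates each $w_n$ through an angle depending only on $|w_2|,|w_3|,\ldots$
\end{theorem}

\proof
For $\la\in\C$, the complexified kernel of $\Omega-2\la\omega$ consists of the $U_f$ with $Kf=2\la f'$. These $f$ are the quadratic expressions in the solutions of Hill's equation that are invariant under the monodromy. So the kernel is 3-dimensional if $\la$ is a closed gap, and is spanned by $U_{Y_\la}$ otherwise. It follows that $\GG$ and $F(\GG)$ have the same set of closed gaps.

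The entire function $\la\mapsto Y_\la$ vanishes exactly on this set, to the first order. Therefore
$$
dF\big(U_{Y_\la}(\GG)\big)=\rho(\la)\,U_{Y_\la}(F(\GG)),
$$
where $\rho$ is an entire function without zeros. The map $dF$ is continuous, and every $C^j$-norm of $Y_\la$ is $O(\exp(C|\la|^{1/2}))$. So $\rho$ is a quotient of entire functions of order at most $1/2$, and by Hadamard's theorem it does not depend on $\la$. It is a smooth function of $\GG$.

Since $\Omega(U_{Y_\la},\cdot)=2\,dD(\la)$, we get $F^*dD(\la)=\rho^{-1}dD(\la)$, and hence $d\rho\wedge dD(\la)=0$ for all $\la$. The covectors $dJ_2$ and $dJ_3$ are superpositions of the $dD(\la)$ and are independent on a dense set. Thus $d\rho=0$, and $\rho$ is a constant.

The closed gaps of a conic are the points $n^2-1$, $n\ge1$. If a curve has these closed gaps, then $n^2-1$ is its $n$th gap for large $n$. By counting, all its gaps are closed, so it is a conic. Thus $F$ takes conics to conics. If $D_0$ denotes their function $D$, then
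$$
D_{F(\GG)}-D_0=\rho^{-1}(D_\GG-D_0).
$$
Letting $\la\to-\infty$ and using (\ref{vas}), we obtain $m(F(\GG))+1=\rho^{-1}(m(\GG)+1)$. If $\GG$ has finitely many open gaps, the asymptotics of the closed gaps give $m(F(\GG))=m(\GG)$. Such curves are dense, and $m$ is not constant because $\pi\,dm=\Omega(U_1,\cdot)$. Hence $\rho=1$.

So $F$ preserves $D$ and the fields $U_{Y_\la}$, hence the fields $U_{G_\la}$ and all $\partial_{\theta_n}$, $n\ge1$. By Theorem \ref{main}(iii), it commutes with $T_c$. It preserves the kernel of $\Omega$ and so descends to $\CC$. The induced map preserves each $|w_n|$ and commutes with all rotations, which gives the last statement.
\proofend

\section{Self-B\"acklund curves and their rotation numbers}

Following \cite{BBT}, call $\GG\in\widetilde\CC$ self-B\"acklund with rotation number $\alpha\in(0,\pi)$ if $[\GG(t),\GG(t+\alpha)]$ is constant. Conics have this property for every $\alpha$. We call $\alpha$ {\it rigid} if no other curve in $\widetilde\CC$ has it. The numbers $\alpha$ and $\pi-\alpha$ impose the same condition.

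It is proved in \cite{BBT} that $\pi/3$ and $\pi/4$ are rigid, and that for $\pi/2$ there is an infinite-dimensional family of solutions. The same paper constructs self-B\"acklund curves from the Lam\'e equation; they branch off the conics at the roots of $\tan n\alpha=n\tan\alpha$. We shall decide the rigidity of every $\alpha\in(0,\pi/2)$. Curves that wind around the origin several times, which are also considered in \cite{BBT}, are not treated here.

\begin{lemma}\label{crit}
A curve is self-B\"acklund with rotation number $\alpha\in(0,\pi/2)$ if and only if there is $\la<\la_0$ such that $\ph_1(\la)=2\alpha$ and $\ph_n(\la)\equiv2n\alpha \pmod{2\pi}$ for every open gap.
\end{lemma}

\proof
The determinant $[\GG(t),\GG(t+\alpha)]$ is positive. It equals a constant $c$ exactly when the shifted curve is $T_c\GG$ or $-T_c^{-1}\GG$. Compare (ii) and (iii) of Theorem \ref{main}. The second case would give $\alpha=\pi-\ph_1/2\ge\pi/2$. The first case gives the stated conditions, with $\la\ne\la_0$ because $\ph_1<\pi$.
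\proofend

The problem is thus reduced to inequalities between harmonic measures.

\begin{lemma}\label{ineq}
Let $\GG\in\widetilde\CC$, $\la<\la_0$, and $\ph_n=\ph_n(\la)$.
\begin{enumerate}
\item[(a)] One has $\ph_n<n\ph_1$ for all $n\ge2$.
\item[(b)] If $\GG$ is not a conic, then $\tan(\ph_n/2)>n\tan(\ph_1/2)$ for at least one open gap.
\end{enumerate}
\end{lemma}

\proof
Let $h$ be the harmonic measure of $\C\setminus E$ at $\la$, and put $\ph(x)=\pi h((-\infty,x])$. In $\HH$, consider
$$
\Theta(\zeta)=\pi-i\int_E\log\frac{\zeta-\la}{\zeta-x}\,dh(x).
$$
Since $\infty$ is a regular boundary point, the integral converges, and $\im\Theta$ is the Green function $g$ of $\C\setminus E$ with pole at $\la$. It vanishes on $E$ and at infinity. One has $0<\re\Theta<\pi$. On the real axis $\re\Theta$ equals $\pi$ to the left of $\la$, and $\ph(x)$ to the right of $\la$. In particular, it equals $0$ on $(\la,\la_0)$ and $\ph_n$ on the $n$th gap.

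(a) Extend $v$ to $\C$ by $v(\bar\zeta)=v(\zeta)$. It is positive and harmonic off $E$ and vanishes on $E$. At interior points of $E$, the normal derivatives of $g$ and $v$ are $\ph'$ and $k'$.

Suppose that $\ph'(x)>sk'(x)$ at such a point, for some $s>0$. By the maximum principle, every component of the set $\{g>sv\}$ contains $\la$. So this set is connected. It is symmetric, and it contains $x+i\eps$ for small $\eps>0$. Hence there is a symmetric Jordan curve, meeting the real axis only at $\la$ and $x$, on which $g\ge sv$. By the minimum principle, $g\ge sv$ inside this curve. So $\ph'\ge sk'$ at the interior points of $E$ to the left of $x$.

Thus $\ph'/k'$ is non-increasing, that is, $\ph$ is a concave function of $k\in[0,\infty)$ that vanishes at $0$. This gives $\ph_n\le n\ph_1$. Equality would imply that $\Theta=\ph_1k$ on $E_1$, hence everywhere, whereas $\re\Theta$ is bounded.

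(b) Assume the contrary, and let $s=\min\{v(\la),\cot(\ph_1/2)\}$. Then $\ph_n\le2\arctan(n/s)$ for every open gap. Put
$$
\Xi=\Theta-2\arctan(k/s).
$$
The function $\re\Xi$ is bounded. Since $\Xi$ is real on $E$, it extends by reflection to a harmonic function across the interior of $E$.

The number $2\re\arctan(k/s)$ is $\pi$ minus the angle under which the segment $[-is,is]$ is seen from the point $k$. On the line $\re k=n$, this angle has a strict maximum at $k=n$. So $\re\Xi<0$ inside every open gap. On $(-\infty,\la_0)$, the same number equals $\pi$ where $v>s$ and $0$ where $v<s$. As $s\le v(\la)$, we have $\re\Xi\le0$ there, with at most two exceptional points. There is at least one open gap. By the maximum principle for bounded harmonic functions, $\re\Xi<0$ in $\HH$ and in the interior of $E$.

At the interior point $0$, where $k=1$, this reads $\ph_1<2\arctan(1/s)$. Hence $s=v(\la)$. Then the logarithmic singularities of the two terms of $\Xi$ at $\la$ cancel, and $\re\Xi=0$ on all of $(-\infty,\la_0)$. By Hopf's lemma and the Cauchy-Riemann equations, $\im\Xi$ is strictly monotone on this interval. But $\im\Xi$ tends to $0$ at both of its ends, a contradiction.
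\proofend

\begin{theorem}\label{self}
Let $0<\alpha<\pi/2$. The space $\widetilde\CC$ contains a self-B\"acklund curve with rotation number $\alpha$, other than a conic, if and only if
\begin{equation}\label{cond}
n\tan\alpha<\tan n\alpha<\infty\qquad\mbox{for some integer } n>\pi/\alpha .
\end{equation}
\end{theorem}

\proof
Given such a curve, take $\la$ from Lemma \ref{crit} and $n$ from Lemma \ref{ineq}(b). Then $\tan n\alpha=\tan(\ph_n/2)$ is finite and exceeds $n\tan\alpha$. By Lemma \ref{ineq}(a), $2n\alpha-\ph_n$ is a positive multiple of $2\pi$, so $n\alpha>\pi$.

Conversely, let (\ref{cond}) hold. Define $\chi\in(0,\pi)$ by $\chi\equiv2n\alpha \pmod{2\pi}$. Then
\begin{equation}\label{chi}
\tan(\chi/2)>n\tan\alpha,\qquad 2n\alpha\ge\chi+2\pi>3\chi .
\end{equation}
As in \cite{BBT}, we use the Lam\'e potential $2\kappa^2\operatorname{sn}^2(\,\cdot\,,\kappa)$, whose spectrum is $[\kappa^2,1]\cup[1+\kappa^2,\infty)$. Rescale it to the minimal period $\pi/n$. As a $\pi$-periodic potential, it then has one open gap, the $n$th. After adding a constant, it lies in $\CC$.

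Harmonic measures are invariant under affine changes of the spectral variable. So we may compute with $E=[0,1]\cup[b,\infty)$, where $b=1/(1-\kappa^2)$ takes all values in $(1,\infty)$. Let $P(x)=|x(1-x)(b-x)|$. The Schwarz-Christoffel formula gives
$$
\ph_n(\la)=\pi\int_{-\infty}^\la\frac{dx}{\sqrt P}\Big/\int_{-\infty}^0\frac{dx}{\sqrt P}
$$
and, on $[0,1]$,
$$
dk=C_1\frac{(d_1-x)\,dx}{\sqrt P},\qquad d\ph=C_2\frac{(d_2-x)\,dx}{(x-\la)\sqrt P}.
$$
Here $d_1,d_2\in(1,b)$ are such that these two expressions have zero integral over $(1,b)$. Define $\la(b)<0$ by $\ph_n(\la(b))=\chi$. The measures $dk$ and $d\ph$ on $[0,1]$ then have total masses $n$ and $\chi$, and $\ph_1=\ph(x_*)$, where $k(x_*)=1$.

These formulas show that $\ph_1$ is continuous in $b\in[1,\infty)$. At $b=1$ one has $k=n\sqrt x$ and $\ph=2\arctan\sqrt{x/|\la|}$. So $\tan(\ph_1/2)=\frac1n\tan(\chi/2)$, and $\ph_1>2\alpha$ by (\ref{chi}).

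Now let $b\to\infty$. The integral $\int_{-\infty}^0\sqrt{b/P}\,dx$ tends to infinity, whereas $\int_\la^0\sqrt{b/P}\,dx\le2\sqrt{|\la|}$. Since $\chi<\pi$, it follows that $\la(b)\to-\infty$. Therefore the probability measures $dk/n$ and $d\ph/\chi$ have the densities
$$
(1+o(1))\,\frac{d_j-x}{d_j-1/2},\qquad j=1,2,
$$
with respect to the arcsine measure on $[0,1]$. The fraction decreases in $x$, so the arcsine measure of $[0,x_*]$ is at most $(1+o(1))/n$. The fraction is also less than $2$, so $\ph_1\le(2+o(1))\chi/n$. By (\ref{chi}), $\ph_1<2\alpha$ for large $b$.

Hence $\ph_1=2\alpha$ for some $b>1$, and Lemma \ref{crit} applies.
\proofend

\begin{corollary}
The set of rigid numbers in $(0,\pi/2)$ has Lebesgue measure zero. It contains $\frac\pi2-\frac\pi{2N}$ for every integer $N\ge2$, and its smallest element is $\pi/14$. For an integer $N\ge3$, the number $\pi/N$ is rigid if and only if $N\in\{3,4,5,6,7,8,10,12,14\}$.
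\end{corollary}

\proof
If $2\alpha/\pi$ is irrational, infinitely many of its convergents $j/n$ have an odd numerator. Put $\eps=\frac12\cot\alpha$. For large $n$, condition (\ref{cond}) holds on the interval $(\frac{\pi j}{2n}-\frac{\eps}{n^2},\frac{\pi j}{2n})$, which lies within $O(n^{-2})$ of $\alpha$. So $\alpha$ is not a density point of the rigid set, and this set has measure zero.

If $\alpha=\frac\pi2-\frac\pi{2N}$, every finite value of $\tan n\alpha$ is at most $\cot\frac{\pi}{2N}=\tan\alpha$. So $\alpha$ is rigid.

If $\alpha<\pi/14$, then $\frac{3\pi}{2n+2}\le\alpha<\frac{3\pi}{2n}$ for some $n\ge21$. The ratio $\tan n\alpha/\tan\alpha$ increases on this interval, because $0<\sin2n\alpha<n\sin2\alpha$. At the left end it equals $\cot^2\frac{3\pi}{2n+2}$. This exceeds $n$, since $n\tan^2\frac{3\pi}{2n+2}$ decreases with $n$ and equals $0.993\ldots$ for $n=21$. So $\alpha$ is not rigid.

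Finally, let $\alpha=\pi/N$ with $3\le N\le14$. For $N=9,11,13$, condition (\ref{cond}) holds with $n=13,16,19$. The finite values of $\tan n\alpha$ are at most $\cot\frac{\pi}{2N}$ for odd $N$, and at most $\cot\frac\pi N$ for even $N$. For the nine remaining values of $N$, this rules out all $n>N$, except $n=8,9$ for $N=7$ and $15\le n\le19$ for $N=14$. In these cases $\tan n\alpha<3<n\tan\alpha$.
\proofend

\begin{remark}
{\rm If $\alpha=\pi j/N<\pi/2$, then Lemma \ref{crit} and (\ref{order}) show that a self-B\"acklund curve has fewer than $N/2-j$ open gaps. Finite-gap potentials are real analytic, so every such curve is real analytic.}
\end{remark}

\begin{remark}
{\rm Two ideas behind Theorem \ref{main}(iii) are classical. McKean \cite{McK} viewed the Darboux transformation of potentials as a translation of the Jacobian, generated by the diagonal of the resolvent. Sodin and Yuditskii \cite{SY} expressed the Abel map through harmonic measures. Closed finite-gap centro-affine curves were constructed in \cite{CIMB}.}
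\end{remark}

\end{document}
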